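\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\vp}{\varphi}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\tensor}{\otimes}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{mcor}[thm]{\sc Corollary}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{othm}[lem]{\sc Theorem}
\newtheorem{prop}[lem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{\sc Example}
\theoremstyle{remark}
\newtheorem*{rmk}{\sc Remark}

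\title[Denominators of optimal degree]{Quotients of squared norms.\\ Denominators of optimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper determines, up to a factor depending only on the dimension, how large a degree may be needed to write a Hermitian algebraic function as a quotient of squared norms. The denominators are built from Bergman kernels. Skoda's division theorem converts the positivity of the function into a curvature inequality, and H\"ormander's theorem converts that inequality into the positivity of a matrix of coefficients.

Let $X$ be a connected projective manifold of dimension $n\ge1$ and $F\to X$ a holomorphic line bundle. Tensor products of line bundles are written additively. A {\it Hermitian algebraic function} on $F$ is an expression
\[
P=|f|^2-|g|^2,
\]
where $f$ and $g$ are finite tuples of holomorphic sections of $F$ and $|\cdot|$ is the Euclidean norm. It is a {\it squared norm} if one can take $g=0$. Suppose $P\not\equiv0$. A {\it denominator} for $P$ in a line bundle $E$ is a squared norm $Q\not\equiv0$ on $E$ such that $QP$ is a squared norm, and $P$ is a {\it quotient of squared norms} if it has a denominator. We say that $P$ has {\it condition number at most $\kappa$} if $f$ and $g$ can be chosen so that
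\begin{equation}\label{cond}
|f|^2+|g|^2\le\kappa P\quad\text{on }X.
\end{equation}
Such a function may have zeros.

Quillen \cite{q} and Catlin--D'Angelo \cite{cd1,cd2} showed that strictly positive functions are quotients of squared norms. Varolin \cite[Theorem 1]{v1} then solved D'Angelo's Hermitian analogue of Hilbert's 17th problem (see \cite{d}): a non-negative $P$ is a quotient of squared norms exactly when \eqref{cond} holds for some $\kappa$. His proof applies Bergman kernel asymptotics on a resolution that depends on $P$, and gives no bound for the denominator.

The effective results known to us assume strict positivity, or treat diagonal polynomials with special zeros. Let $P(y,\bar y)$ be a polynomial of bidegree $(d,d)$ on $\C^{n+1}$ that is positive on the unit sphere, and let $\varrho$ be the ratio of its maximum to its minimum there. To and Yeung \cite[Theorem 1]{ty} proved that $|y|^{2M}$ is a denominator when
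\begin{equation}\label{toyeung}
M\ge\frac{(n+1)d(2d-1)}{\log2}\,\varrho-n-1-d .
\end{equation}
The bounds of Powers--Reznick \cite{pr} in the diagonal case and of Drouot--Zworski \cite{dz} are also proportional to $1/\min P$. For powers of $|y|^2$ this cannot be improved.

\begin{ex}\label{basic}
Let $\kappa\ge2$, define $\theta\in(0,\pi/2)$ by $\cos\theta=\frac{\kappa-1}{\kappa+1}$, and put
\[
P_\kappa(y_0,y_1)=|y_0|^4-2\cos\theta\,|y_0y_1|^2+|y_1|^4 .
\]
The condition number of $P_\kappa$ is at most $\kappa$. The middle coefficient of $|y|^{4j}P_\kappa$ is negative unless $2j\ge\kappa-1$, so $|y|^{2M}$ is not a denominator for $M<\kappa-2$. On the other hand, by classical work of Meissner \cite{m} and Curtiss \cite{cu} on the quadratic $x^2-2x\cos\theta+1$, the best denominator has degree about $\pi/\theta\approx\frac\pi2\sqrt\kappa$.
\end{ex}

Our main result says that the square root in this example is the general rule.

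\begin{thm}\label{main}
For each $n$ there is a constant $C_n$ with the following property. Let $X$ be a projective manifold of dimension $n$, let $A\to X$ be very ample, and let $P$ be a Hermitian algebraic function on $F\to X$ with condition number at most $\kappa$. Then $P$ has a denominator in
\[
m\big(K_X+(n+2)(F+A)\big)\qquad\text{for every integer }m\ge C_n\sqrt\kappa .
\]
\end{thm}

The constant does not depend on $X$, on $F$, on the number of squares in $P$, or on the zeros of $P$. The order $\sqrt\kappa$ is optimal on every $X$.

\begin{thm}\label{sharp}
Let $B\to X$ be very ample and $\kappa\ge2$. There is a Hermitian algebraic function on $2B$, with condition number at most $\kappa$, that has a denominator in $E$ only if
\[
E\cdot B^{n-1}\ge\left(\tfrac\pi2\sqrt\kappa-2\right)B^n .
\]
\end{thm}

On projective space the dependence on the degree of $P$ is optimal as well. Here a denominator in $\co(M)$ is said to have degree $M$.

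\begin{mcor}\label{poly}
Let $d\ge2$ and $\kappa,\varrho\ge2$. Let $\Delta_n(d,\kappa)$ be the least $M$ such that every polynomial of bidegree $(d,d)$ on $\C^{n+1}$ with condition number at most $\kappa$ has a denominator of degree $M$. Define $\Delta_n^\sharp(d,\varrho)$ in the same way for positive polynomials with $\max P\le\varrho\min P$ on the unit sphere. Then, with $C_n'$ depending only on $n$,
\[
\tfrac1{20}\,d\sqrt\kappa\le\Delta_n(d,\kappa)\le C_n'\,d\sqrt\kappa,
\qquad
\tfrac1{65}\,d^2\sqrt\varrho-d\le\Delta^\sharp_n(d,\varrho)\le C_n'\,d^2\sqrt\varrho .
\]
\end{mcor}

Our $C_n$ is computable but large, and we do not determine its true growth in $n$. If one accepts linear dependence on $\kappa$, there is a bound with a small explicit constant and a very short proof.

\begin{thm}\label{linear}
In the setting of Theorem \ref{main}, $P$ has a denominator in $K_X+mF+(n+1)A$ for every integer $m>n$ with $m\ge n(\kappa+1)/2$. This denominator can be chosen independently of $g$. For $F=\co(d)$ and $A=\co(1)$ on $\p_n$, its degree is $md$.
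\end{thm}

\begin{rmk}
Averaging over the torus gives a statement of P\'olya type. Suppose $p_\pm$ are real forms of degree $d$ in $n+1$ variables with non-negative coefficients, and $p_++p_-\le\kappa(p_+-p_-)$ on the positive orthant. Then there is a form $r\ne0$ of degree at most $C'_nd\sqrt\kappa$ such that $r$ and $r(p_+-p_-)$ have non-negative coefficients.
\end{rmk}

\begin{rmk}
Optimal rates for the real Positivstellens\"atze of Putinar and Schm\"udgen have recently been announced in \cite{tb}. They concern squares of real polynomials, which in general are not quotients of squared norms.
\end{rmk}

The proof of Theorem \ref{main} has two parts. Put $p=P/(|f|^2+|g|^2)$. In Section \ref{root-section} we show that the Levi form of $(p-1/(2\kappa))^{1/2}$ is bounded below, independently of $\kappa$, in terms of a Fubini--Study form of controlled degree. As in the Fefferman--Phong inequality \cite{fp}, the gain comes from four derivatives of a non-negative function. In Section \ref{weight-section} we use this bound to construct a metric whose Bergman kernel is a denominator. Sections \ref{background} and \ref{kernel-section} contain preliminaries and Theorem \ref{linear}, and Section \ref{lower-section} contains the lower bounds.

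\tableofcontents

\section{Notation and background}\label{background}

From here on, $C$ and $c$ denote positive constants that depend only on $n$ and may change from line to line. Pointwise norms of vectors and operators are written $|\cdot|$, the Hilbert--Schmidt norm is $|\cdot|_2$, and $L^2$ norms are written $\|\cdot\|$. For a $(1,0)$-vector $\xi$ we put $\di_\xi=\sum\xi_j\di_j$ and $\dbar_\xi=\sum\bar\xi_j\dbar_j$. The Levi form of $u$ is $\cl u(\xi)=\sum u_{j\bar k}\xi_j\bar\xi_k$.

\head{The order on Hermitian algebraic functions.}
By polarization, $P=|f|^2-|g|^2$ determines the Hermitian form
\[
P[\Lambda]=|\Lambda f|^2-|\Lambda g|^2,\qquad\Lambda\in H^0(X,F)^*,
\]
where $\Lambda$ acts on each component. The function $P$ is a squared norm exactly when this form is positive semi-definite. We write $P_1\preceq P_2$ if $P_2-P_1$ is a squared norm. This order is preserved under multiplication by squared norms.

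If $\ch\subset H^0(X,E)$ is a subspace with an inner product, its {\it Bergman kernel} is $\cb=\sum|s_\alpha|^2$, where $\{s_\alpha\}$ is an orthonormal basis. Thus $\cb[\Lambda]$ is the square of the norm of $\Lambda|_\ch$.

\head{Gauss maps.}
Let $z\not\equiv0$ be a holomorphic section of $F$ with values in $W=\C^N$. Where $z\neq0$ it defines a map $[z]$ to the space of lines in $W$. In a local frame, put $e=z/|z|$ and let $\zeta(\xi)$ be the component of $\di_\xi z/|z|$ orthogonal to $e$. The pullback of the Fubini--Study form is
\[
\omega_z(\xi):=\cl\log|z|^2(\xi)=|\zeta(\xi)|^2 .
\]
The Wronskian
\[
\Wr(z)=z\wedge\di_1z\wedge\dots\wedge\di_nz\ dx_1\wedge\dots\wedge dx_n
\]
is a holomorphic section of $K_X+(n+1)F$ with values in $\bigwedge^{n+1}W$. We call $z$ {\it non-degenerate} if $\Wr(z)\not\equiv0$, that is, if $[z]$ is an immersion at a general point. Then $z\tensor w$ is also non-degenerate for every $w\not\equiv0$. The map $[\Wr(z)]$ is the Pl\"ucker image of the {\it Gauss map}
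\[
x\mapsto V(x)=\operatorname{span}\{z,\di_1z,\dots,\di_nz\}\in\Gr,
\]
where $\Gr$ is the Grassmannian of $(n+1)$-planes in $W$.

By Hironaka's theorem \cite{h}, there is a birational morphism $\mu:\tilde X\to X$ from a projective manifold such that $\mu^*z=s\tilde z$, where $s$ is a scalar section and $\tilde z$ has no zeros. One $\mu$ can serve for finitely many $z$. The measure $|\Wr(z)|^2/|z|^{2n+2}$ is a constant multiple of the volume form of $\omega_z$, which is smooth on $\tilde X$. Hence
\begin{equation}\label{finite}
\int_X|\Wr(z)|^2|z|^{-2n-2}<\infty .
\end{equation}

\head{Two $L^2$ theorems.}
The first is Skoda's theorem \cite{s}. For line bundles see \cite[Th\'eor\`eme 6.2]{de} and \cite[Theorem 2.1]{v2}; the projective case follows from the Stein case by removing a hypersurface.

\begin{othm}[Skoda]\label{skoda}
Let $h=(h_1,\dots,h_r)\not\equiv0$ be holomorphic sections of $F$, let $e^{-\chi}$ be a smooth metric of non-negative curvature on $E\to X$, and let $m>n$ be an integer. For sections of $K_X+jF+E$ put $\|\sigma\|_j^2=\int_X|\sigma|^2|h|^{-2j}e^{-\chi}$. Every holomorphic $\sigma$ with $\|\sigma\|_{m+1}<\infty$ can be written as $\sigma=\sum h_i\sigma_i$, with $\sigma_i$ holomorphic and
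\[
\sum\|\sigma_i\|_m^2\le\frac m{m-n}\|\sigma\|^2_{m+1}.
\]
\end{othm}

The second is H\"ormander's estimate, in the form given by \cite[Th\'eor\`eme 4.1]{de}.

\begin{othm}[H\"ormander, Demailly]\label{hormander}
Let $e^{-\vp}$ be a smooth metric on $E\to X$ with $\cl\vp\ge0$ everywhere and $\cl\vp>0$ almost everywhere. Let $\Pi$ be the orthogonal projection onto $H^0(X,K_X+E)$ for the norm $\|u\|^2=\int_X|u|^2e^{-\vp}$. Then every smooth section $u$ of $K_X+E$ satisfies
\[
\|u-\Pi u\|^2\le\|\dbar u\|^2:=\int_X\sum_{j=1}^n|\dbar_{\xi_j}u|^2e^{-\vp},
\]
where $\xi_1,\dots,\xi_n$ is, at almost every point, an orthonormal basis for $\cl\vp$.
\end{othm}

\section{Inequalities between Bergman kernels}\label{kernel-section}

In the setting of Theorem \ref{skoda}, let $\ch_j$ be the space of holomorphic sections with $\|\sigma\|_j<\infty$, and let $\cb_{h,j}$ be its Bergman kernel.

\begin{lem}\label{kernels}
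If $m>n$ and $g$ is a tuple of sections of $F$ with $|g|^2\le\lambda|h|^2$, then
\[
|h|^2\,\cb_{h,m}\succeq\left(1-\tfrac nm\right)\cb_{h,m+1}
\qquad\text{and}\qquad
|g|^2\,\cb_{h,m}\preceq\lambda\,\cb_{h,m+1}.
\]
\end{lem}

\begin{proof}
Let $M_g$ be the map $(\sigma_i)\mapsto\sum g_i\sigma_i$ from a direct sum of copies of $\ch_m$ to $\ch_{m+1}$. Then $(|g|^2\cb_{h,m})[\Lambda]=\|\Lambda\circ M_g\|^2$. The Cauchy--Schwarz inequality gives $\|M_g\|^2\le\lambda$, which proves the second assertion. By Theorem \ref{skoda}, each unit vector of $\ch_{m+1}$ is the image under $M_h$ of a vector of squared length at most $m/(m-n)$. This proves the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Condition \eqref{cond} says that $|g|^2\le\lambda|f|^2$ with $\lambda=1-\frac2{\kappa+1}$. Let $a$ be a basis of $H^0(X,A)$, and take $h=f$, $E=(n+1)A$ and $e^{-\chi}=|a|^{-2n-2}$. Lemma \ref{kernels} gives
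\[
P\,\cb_{f,m}\succeq\Big(\frac2{\kappa+1}-\frac nm\Big)\cb_{f,m+1}\succeq0 .
\]
The components of $f_i^m\Wr(a)$ lie in $\ch_m$, so $\cb_{f,m}\not\equiv0$.
\end{proof}

The next consequence lets a Bergman kernel measure the distance from a point to the image of $[z]$. As in the Brian\c con--Skoda theorem, the exponent depends only on the dimension. Here, and in Section \ref{root-section}, $E$ is trivial and $\chi=0$.

\begin{lem}\label{distance}
Let $R$ be an orthogonal projection of $W$ such that $|Rz|\ge\rho|z|$ on $X$, where $\rho\ge0$. Then
\[
\rho^{2n+4}\,|z|^2\,\cb_{z,n+1}\preceq(n+1)\,|Rz|^2\,\cb_{z,n+1}.
\]
\end{lem}

\begin{proof}
We may assume $\rho>0$. Put $h=Rz$. From $\rho|z|\le|h|\le|z|$ we get $\rho^{2j}\cb_{z,j}\preceq\cb_{h,j}\preceq\cb_{z,j}$. Together with Lemma \ref{kernels}, this gives
\begin{align*}
\rho^{2n+4}|z|^2\cb_{z,n+1}&\preceq\rho^{2n+4}\cb_{z,n+2}\preceq\cb_{h,n+2}\\
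&\preceq(n+1)|h|^2\cb_{h,n+1}\preceq(n+1)|h|^2\cb_{z,n+1}.\qedhere
\end{align*}
\end{proof}

\section{The Levi form of the square root}\label{root-section}

In this section and the next, $z$ is a non-degenerate $W$-valued section of $F$, and $J$ is a diagonal matrix with diagonal entries $\pm1$. We assume that, for some $0<\delta\le1$,
\begin{equation}\label{setting}
p:=\frac{\la Jz,z\ra}{|z|^2}\ge\delta^2,\qquad\text{and we put}\qquad q:=\sqrt{p-\delta^2/2}.
\end{equation}
The functions $p$ and $q$ do not change when $(z,J)$ is replaced by $(z\tensor w,J\tensor I)$.

Write $\cb_{z,n+1}=|b|^2$. By \eqref{finite}, $b\not\equiv0$. Define non-degenerate sections
\begin{equation}\label{tower}
z_1=z\tensor b,\qquad z_{j+1}=z_j\tensor\Wr(z_j),
\end{equation}
and fix $k=4n+7$.

\begin{prop}\label{root}
On the set where $z_k\ne0$ we have $\cl q\ge-C\omega_{z_k}$.
\end{prop}

The iterated Gauss maps in \eqref{tower}, which form the tower of Nash blow-ups, will provide curves with bounded $k$-jets. We have no control of these curves beyond their jets. The factor $b$ ensures that their Taylor polynomials nevertheless stay close to the image of $[z]$.

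\head{Curves with bounded jets.}
A holomorphic germ $u$ from $(\C,0)$ to a projective space has a {\it normalized lift} $\hat u$, with $|\hat u(0)|=1$ and $\la\hat u(t),\hat u(0)\ra\equiv1$. It is unique up to a unimodular constant. We call $u$ {\it $r$-bounded} if $|\hat u^{(i)}(0)|\le C$ for $i\le r$. Two observations will be used.
\begin{enumerate}
\item[(a)] If $u_1\tensor u_2$ is $r$-bounded, so are $u_1$ and $u_2$. Indeed, its normalized lift is $\hat u_1\tensor\hat u_2$, and contraction with $\hat u_2(0)$ recovers $\hat u_1$.
\item[(b)] Write a germ $V_t$ in a Grassmannian as the graph of $Y(t):V_0\to V_0^\perp$. If its Pl\"ucker image is $r$-bounded, then $|Y^{(i)}(0)|_2\le C$ for $i\le r$. Indeed, in orthonormal bases the entries of $Y$ are, up to sign, among the coordinates of the normalized lift.
\end{enumerate}

\begin{lem}\label{jets}
Let $z_k(x)\neq0$, and let $\xi$ be a tangent vector at $x$ with $\omega_{z_k}(\xi)\le1$. There is a holomorphic germ $\gamma:(\C,0)\to(X,x)$ such that $\gamma'(0)=\xi$ and $[z_1]\circ\gamma$ is $k$-bounded.
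\end{lem}

\begin{proof}
For any $\gamma$ with $\gamma'(0)=\xi$, the germ $[z_k]\circ\gamma$ is $1$-bounded. So it suffices to prove the following for $j<k$ and $1\le r<k$: if $[z_{j+1}]\circ\gamma$ is $r$-bounded, then $u=[z_j]\circ\gamma$ becomes $(r+1)$-bounded after a change of $\gamma$ at order $r+1$.

By (a), both $u$ and the Gauss map $V_t$ of $z_j$ along $\gamma$ are $r$-bounded. Write $\hat u=u_1+u_2$ with $u_1\in V_0$ and $u_2\in V_0^\perp$. Since $\hat u'(t)\in V_t$, we have $u_2'=Yu_1'$ with $Y$ as in (b). As $Y(0)=0$,
\[
u_2^{(r+1)}(0)=\sum_{i=1}^r\binom riY^{(i)}(0)\,u_1^{(r+1-i)}(0),
\]
and this is bounded by $C$.

The vector $u_1^{(r+1)}(0)$ lies in $V_0\cap\hat u(0)^\perp$. This space is the image of the differential at $x$ of $\Phi=z_j/\la z_j,\hat u(0)\ra$, and $\hat u=\Phi\circ\gamma$. Replacing $\gamma(t)$ by $\gamma(t)+t^{r+1}\eta$ in local coordinates changes $\hat u$ by $t^{r+1}d\Phi_x(\eta)+O(t^{r+2})$. A suitable $\eta$ makes $u_1^{(r+1)}(0)$ vanish, and affects neither $u_2^{(r+1)}(0)$ nor the lower derivatives.
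\end{proof}

\begin{proof}[Proof of Proposition \ref{root}]
Take $x$, $\xi$ and $\gamma$ as in Lemma \ref{jets}. We must show that $\cl q(\xi)\ge-C$.

Choose frames of $\gamma^*F$ and $\gamma^*(K_X+(n+1)F)$ in which $z\circ\gamma$ and $b\circ\gamma$ are normalized lifts. Let $Z$ and $B$ be their Taylor polynomials of degree $k$. By (a), the coefficients of $Z$ and $B$ are bounded by $C$. For a section $\sigma$ of $K_X+(n+2)F$, let $\Lambda_t\sigma$ be the value at $t$ of the Taylor polynomial of degree $k$ of $\sigma\circ\gamma$, in the product frame. Then $\Lambda_t$ is a linear functional, and for $|t|\le c$
\[
|\Lambda_t(z\tensor b)-Z(t)\tensor B(t)|\le C|t|^{k+1},\qquad|\Lambda_t(z\tensor b)|\ge\tfrac12,\qquad|Z(t)|\ge\tfrac12 .
\]
Fix such a $t$. Let $R$ be the projection onto $Z(t)^\perp$ and put $\rho=\inf|Rz|/|z|$. Evaluating Lemma \ref{distance} on $\Lambda_t$ gives
\[
\tfrac12\rho^{n+2}\le\sqrt{n+1}\,\big|(R\tensor I)\Lambda_t(z\tensor b)\big|\le C|t|^{4n+8}.
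\]
Thus $\rho\le C|t|^4$. Now $|Rz|/|z|$ is the sine of the angle between the lines $[z]$ and $[Z(t)]$, and the values of $\la Jv,v\ra/|v|^2$ on two lines differ by at most twice that sine. So \eqref{setting} implies
\[
h(t):=\frac{\la JZ(t),Z(t)\ra}{|Z(t)|^2}-\frac{\delta^2}2\ge-C|t|^4,\qquad|t|\le c.
\]

The derivatives of $h$ of order at most $4$ are bounded by $C$ on this disc, and $h$ has the same cubic Taylor polynomial $h_3$ at $0$ as $q^2\circ\gamma$. Hence $h_3(t)+C_1|t|^4\ge0$ for $|t|\le c$, with $C_1=C_1(n)$. Since $h_3$ has bounded coefficients, this holds for all $t\in\C$ after $C_1$ is enlarged.

On the real axis, this non-negative quartic equals $|r(t)|^2$ for a complex quadratic $r$ with $r(0)=q(x)>0$ and $|r''|=2\sqrt{C_1}$. We have $|r|\ge\re r$, with equality at $0$. Therefore, along the real axis,
\[
(q\circ\gamma)''(0)=|r|''(0)\ge\re r''\ge-2\sqrt{C_1}.
\]
The same holds along the imaginary axis. Adding the two inequalities gives $\cl q(\xi)\ge-\sqrt{C_1}$.
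\end{proof}

\section{Construction of the denominator. The proof of Theorem \ref{main}}\label{weight-section}

\noindent{\bf A criterion.}
As in \cite{q,cd1,dz}, we study the coefficient matrix through a Bergman projection. The error will be measured by a norm on $W$ that varies from point to point. The estimate \eqref{matrix} below is a matrix version of the weighted estimates of Berndtsson and Charpentier \cite{bc}.

\begin{lem}\label{criterion}
Suppose $z$ has no zeros, and let $E$, $\vp$ and $\xi_j$ be as in Theorem \ref{hormander}. Let $H$ be a smooth function on $X$ whose values are positive definite operators on $W$. Assume that, almost everywhere,
\[
J\le2H,\qquad\sum_j\big|H^{-1/2}(\di_{\xi_j}H)H^{-1/2}\big|_2^2\le\frac1{16},\qquad\sum_j\la H\zeta(\xi_j),\zeta(\xi_j)\ra\le\frac p{32}.
\]
Then the Bergman kernel $\cb$ of $H^0(X,K_X+E)$ satisfies $\la Jz,z\ra\,\cb\succeq0$.
\end{lem}

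\begin{proof}
Let $M=\bar H^{1/2}$. In an orthonormal eigenbasis of $M$, with eigenvalues $m_a$, we have $(\dbar_\xi M)_{ab}=(\dbar_\xi\bar H)_{ab}/(m_a+m_b)$. So the entries of $(\dbar_\xi M)M^{-1}$ and of $M^{-1}\dbar_\xi M$ are no larger in modulus than those of $M^{-1}(\dbar_\xi\bar H)M^{-1}$. It follows that
\begin{equation}\label{slow}
\sum_j|(\dbar_{\xi_j}M)M^{-1}|^2\le\tfrac1{16},\qquad\sum_j|M^{-1}\dbar_{\xi_j}M|^2\le\tfrac1{16}.
\end{equation}

Let $\ch=H^0(X,K_X+E)\tensor W$, and let $\Pi$ act on each component. We claim that every smooth $v\perp\ch$ satisfies
\begin{equation}\label{matrix}
\|Mv\|\le4\|M\dbar v\| .
\end{equation}
If $w\in M^{-1}\ch$, then $\dbar w=-M^{-1}(\dbar M)w$. By Theorem \ref{hormander} and \eqref{slow}, $\|w-\Pi w\|\le\frac14\|w\|$, and so $\|w-\Pi w\|\le\|\Pi w\|$. Thus $\Pi:M^{-1}\ch\to\ch$ is injective. The two spaces have the same finite dimension, so there is a $w\in M^{-1}\ch$ with $\Pi w=\Pi Mv$. Since $Mv\perp M^{-1}\ch$,
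\[
0=(Mv,w)=\|\Pi Mv\|^2+(Mv-\Pi Mv,\,w-\Pi w),
\]
which gives $\|\Pi Mv\|\le\|Mv-\Pi Mv\|$. Using Theorem \ref{hormander} and \eqref{slow} again,
\[
\|Mv\|\le2\|Mv-\Pi Mv\|\le2\|M\dbar v\|+\tfrac12\|Mv\| .
\]
This proves \eqref{matrix}.

Every functional on $H^0(X,K_X+E+F)$ has the form $\Lambda\sigma=\int\sigma\bar\tau|z|^{-2}e^{-\vp}$ with $\tau$ holomorphic. Put $u=\tau\bar z/|z|^2$, a smooth $W$-valued section of $K_X+E$, and $v=u-\Pi u$. For each component $z^i$ of $z$ we have $\Lambda(z^is)=(s,u^i)$. Therefore
\[
\big(\la Jz,z\ra\cb\big)[\Lambda]=\sum_iJ_{ii}\|\Pi u^i\|^2=\int_Xp|u|^2e^{-\vp}-\int_X\la Jv,v\ra e^{-\vp}.
\]
Since $J$ is real, $J\le2M^2$. Also $\dbar_\xi v=\dbar_\xi u=\tau\overline{\zeta(\xi)}/|z|$. By \eqref{matrix}, the last integral is at most
\[
32\|M\dbar v\|^2=32\int_X\sum_j\la H\zeta(\xi_j),\zeta(\xi_j)\ra\,|u|^2e^{-\vp}\le\int_Xp|u|^2e^{-\vp}.\qedhere
\]
\end{proof}

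\head{A majorant of $J$ on the Grassmannian.}
The choice $H=I$ in Lemma \ref{criterion} requires curvature of size $1/p$. To do better, we adapt $H$ to the tangent space. For $V\in\Gr$, write $v=v_1+v_2$ and
\[
J=\begin{pmatrix}G&D\\D^*&*\end{pmatrix}
\]
according to the splitting $W=V\oplus V^\perp$. Let $T=(G^2+\delta^2)^{1/2}$, so that $\delta\le T\le\sqrt2$. Define $H=H(V)$ by
\begin{equation}\label{H}
\la Hv,v\ra=\la Tv_1,v_1\ra+|v_2|^2+\la T^{-1}Dv_2,Dv_2\ra .
\end{equation}
Then $H$ is smooth on $\Gr$ and positive definite. Since $G\le T$ and $2|\la Dv_2,v_1\ra|\le|T^{1/2}v_1|^2+|T^{-1/2}Dv_2|^2$, we have $J\le2H$.

The variation of $H$ will be absorbed by a weight with large Hessian, in the spirit of Catlin \cite{c}. Let $\phi$ be a primitive of $\delta^{-1}\arctan(x/\delta)$. Then
\[
|\phi'|\le\frac\pi{2\delta},\qquad\phi''(x)=\frac1{x^2+\delta^2}.
\]
Put $\psi_0(V)=\tr\phi(G)$. A $(1,0)$-vector at $V$ is a linear map $\beta:V\to V^\perp$, and its squared length for the Pl\"ucker embedding is $|\beta|_2^2$. Let $S(\beta)=T^{-1/2}D\beta\,T^{-1/2}$.

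\begin{lem}\label{grass}
On $\Gr$ we have
\begin{align}
\big|H^{-1/2}(\di_\beta H)H^{-1/2}\big|_2^2&\le C\big(|S(\beta)|_2^2+\delta^{-1}|\beta|_2^2\big),\label{variation}\\
|S(\beta)|_2^2&\le\cl\psi_0(\beta)+C\delta^{-1}|\beta|_2^2 .\label{hessian}
\end{align}
\end{lem}

\begin{proof}
For real $t$ let $U_t=\exp t\left(\begin{smallmatrix}0&-\beta^*\\\beta&0\end{smallmatrix}\right)$. The plane $U_tV$ is the graph of $t\beta+O(t^3)$. So $\di_\beta$ is a fixed linear combination of the first derivatives along the two paths defined by $\beta$ and $i\beta$, and the Levi form at $\beta$ is a quarter of the sum of the second derivatives along them.

Instead of moving $V$, we replace $J$ by $U_t^*JU_t$ and $v$ by $U_t^*v$. At $t=0$,
\begin{gather*}
\dot G=D\beta+\beta^*D^*,\qquad|\dot D|\le2|\beta|,\qquad|\ddot G|\le4|\beta|^2,\\
\dot v_1=\beta^*v_2,\qquad\dot v_2=-\beta v_1 .
\end{gather*}
In particular $T^{-1/2}\dot GT^{-1/2}=S+S^*$, where $S=S(\beta)$. We work in an orthonormal eigenbasis of $G$, with eigenvalues $g_a$, and let $\tau_a=(g_a^2+\delta^2)^{1/2}$. For a smooth function $\chi$, the derivative of $\chi(G)$ has entries $\chi[g_a,g_b]\dot G_{ab}$, where the bracket is the divided difference \cite[Theorem V.3.3]{bh}.

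We first prove \eqref{variation}. The function $(x^2+\delta^2)^{1/2}$ is $1$-Lipschitz, so $|\dot T_{ab}|\le|\dot G_{ab}|$ and $|T^{-1/2}\dot TT^{-1/2}|\le2|S|_2$. If $\la Hv,v\ra=1$, then
\begin{gather*}
|T^{1/2}\dot v_1|\le2|\beta|,\qquad|\dot v_2|\le\delta^{-1/2}|\beta|,\\
|T^{-1/2}(\dot Dv_2+D\dot v_2)|\le2\delta^{-1/2}|\beta|+|S| .
\end{gather*}
Differentiating \eqref{H} now gives $|\la\dot Hv,v\ra|\le C(|S|_2+\delta^{-1/2}|\beta|)$, which bounds the operator norm of $H^{-1/2}\dot HH^{-1/2}$. The operator $H-I$ has rank at most $2n+2$ for every $V$. So the difference quotients of $H$, and hence $\dot H$, have rank at most $4n+4$. The same bound therefore holds for the Hilbert--Schmidt norm, with another $C$. This proves \eqref{variation}.

For \eqref{hessian}, write $g_a=\delta\tan\alpha_a$ with $|\alpha_a|<\pi/2$. Then $g_a-g_b=\delta^{-1}\tau_a\tau_b\sin(\alpha_a-\alpha_b)$, and so
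\[
\phi'[g_a,g_b]=\frac{\alpha_a-\alpha_b}{\sin(\alpha_a-\alpha_b)}\cdot\frac1{\tau_a\tau_b}\ge\frac1{\tau_a\tau_b},
\]
the first factor being read as $1$ when $g_a=g_b$. Differentiating $\dot\psi_0=\tr(\phi'(G)\dot G)$, we find
\[
\ddot\psi_0=\sum_{a,b}\phi'[g_a,g_b]\,|\dot G_{ab}|^2+\tr(\phi'(G)\ddot G)\ge|S+S^*|_2^2-C\delta^{-1}|\beta|^2 .
\]
Add the same inequality for $i\beta$, and use $|S+S^*|_2^2+|S-S^*|_2^2=4|S|_2^2$.
\end{proof}

\head{The tangential term.}
We pull $G$, $T$, $H$ and $\psi_0$ back by the Gauss map of $z$, keeping the same names. It remains to handle the last hypothesis of Lemma \ref{criterion}.

\begin{lem}\label{tangent}
At a point where $\Wr(z)\ne0$ and $\cl q\ge-C_0\omega_z$, with $C_0=C_0(n)>0$, the function $\psi_1=2q/\delta+4\phi(q)$ satisfies
\[
\frac{\la H\zeta(\xi),\zeta(\xi)\ra}p\le\cl\psi_1(\xi)+C\delta^{-1}\omega_z(\xi).
\]
\end{lem}

\begin{proof}
We omit $\xi$ from the notation. Differentiating $p$ gives $\di p=\la J\zeta,e\ra$ and $\cl p=\la J\zeta,\zeta\ra-p|\zeta|^2$. In terms of $q$,
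\[
\la J\zeta,e\ra=2q\,\di q,\qquad\la J\zeta,\zeta\ra=2q\,\cl q+2|\di q|^2+p\,\omega_z .
\]
Every $v\in V$ has the form $\lambda e+\zeta(\xi)$ for some $\lambda$ and $\xi$. For such a vector,
\[
\la Jv,v\ra\ge-4q|\lambda||\di q|+2|\di q|^2-2C_0q|\zeta|^2\ge-2q^2|\lambda|^2-2C_0q|\zeta|^2 .
\]
Thus $G\ge-Cq$. Since $q$ and $\delta$ are at most $\sqrt p$, comparing eigenvalues gives $T\le G+C\sqrt p$. As $\zeta\in V$, we obtain
\[
\la H\zeta,\zeta\ra=\la T\zeta,\zeta\ra\le2q\,(\cl q+C_0\omega_z)+2|\di q|^2+C\sqrt p\,\omega_z .
\]
The expression in parentheses is non-negative, and $q/p\le1/\sqrt p\le1/\delta$. Hence
\[
\la H\zeta,\zeta\ra/p\le2\delta^{-1}\cl q+2|\di q|^2/p+C\delta^{-1}\omega_z .
\]
Finally, $\phi''(q)\ge1/(2p)$ and $0\le\phi'(q)\le\pi/(2\delta)$, so
\[
4\,\cl(\phi(q))\ge2|\di q|^2/p-C\delta^{-1}\omega_z.\qedhere
\]
\end{proof}

\begin{prop}\label{denominator}
Assume \eqref{setting}, and suppose that $\cl q\ge-C_0\omega_z$ on a non-empty Zariski open set, with $C_0=C_0(n)$. Then $\la Jz,z\ra$ has a denominator in $K_X+m(K_X+(n+2)F)$ for some positive integer $m\le C/\delta$.
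\end{prop}

\begin{proof}
As in \cite{v1}, we first remove the base points. Choose $\mu:\tilde X\to X$ with $\mu^*z=s\tilde z$ and $\mu^*\Wr(z)=s'\tilde z'$, where $\tilde z$ and $\tilde z'$ are nowhere zero vector-valued sections of line bundles $\tilde F$ and $\tilde F'$. Both $[z]$ and its Gauss map extend holomorphically to $\tilde X$. So $p$, $q$, $H$, $\psi_0$ and $\psi_1$ are smooth there. On $E=m(\tilde F+\tilde F')$ take the smooth metric $e^{-\vp}$ with
\[
\vp=\nu(\psi_0+\psi_1)+m\big(\log|\tilde z|^2+\log|\tilde z'|^2\big),
\]
where $\nu>0$ is a constant. Let $\beta$ be the image of $\xi$ under the Gauss map, so that $\omega_{\tilde z'}(\xi)=|\beta|_2^2$. If $m\ge C\nu/\delta$, then \eqref{hessian} and Lemma \ref{tangent} give
\[
\cl\vp(\xi)\ge\nu\left(|S(\beta)|_2^2+\delta^{-1}|\beta|_2^2+\frac{\la H\zeta(\xi),\zeta(\xi)\ra}p\right)
\]
on a non-empty Zariski open set. The right side is positive definite at a general point, so $\cl\vp\ge0$ on $\tilde X$ by continuity. In view of \eqref{variation}, all the hypotheses of Lemma \ref{criterion} hold on $\tilde X$ once $\nu$ is large enough in terms of $n$.

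Fix such a $\nu$, and let $m$ be the least admissible integer with $m\ge n+1$. The resulting Bergman kernel $\cb$ satisfies $\la J\tilde z,\tilde z\ra\cb\succeq0$. It is not zero, because $\Wr(\tilde z)\not\equiv0$ and both $\tilde F$ and $\tilde F'$ have non-zero sections.

For any line bundle $E'\to X$, pullback is an isomorphism from $H^0(X,K_X+E')$ onto $H^0(\tilde X,K_{\tilde X}+\mu^*E')$. These isomorphisms commute with multiplication by sections of $F$. So $|ss'|^{2m}\cb$ descends to the required denominator.
\end{proof}

\head{Proof of Theorem \ref{main}.}
Let $a$ be a basis of $H^0(X,A)$. Then $z=(f,g)\tensor a$ is a non-degenerate section of $F+A$, and $|a|^2P=\la Jz,z\ra$ for a diagonal matrix $J$ of signs. By \eqref{cond}, condition \eqref{setting} holds with $\delta=\kappa^{-1/2}$. The sections $z_j$ of \eqref{tower} are sections of the line bundles
\[
F_1=L:=K_X+(n+2)(F+A),\qquad F_{j+1}=K_X+(n+2)F_j .
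\]
We have $z_k=(f,g)\tensor w$, where $w\not\equiv0$ is a vector-valued section of $F_k-F$. By Proposition \ref{root}, Proposition \ref{denominator} applies to $z_k$. It gives a denominator $Q$ for $|w|^2P$ in $K_X+m_0F_{k+1}$, with $m_0\le C\sqrt\kappa$. Then $|w|^2Q$ is a denominator for $P$ in
\[
E=K_X+m_0F_{k+1}+F_k-F .
\]

Write $E_1\le E_2$ if $E_2-E_1$ has a non-zero section $\sigma$. In that case, multiplying a denominator in $E_1$ by $|\sigma|^2$ gives one in $E_2$. We have $0\le F$, $0\le L$ and $K_X\le L$. By induction $F_j\le(n+3)^{j-1}L$, and so $E\le mL$ for all $m\ge(m_0+1)(n+3)^k$. This proves Theorem \ref{main}.\qed

\section{Lower bounds}\label{lower-section}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $s,t\in H^0(X,B)$ with no common zeros in codimension one, and let $P=P_\kappa(s,t)$ as in Example \ref{basic}. Suppose $Q$ is a denominator in $E$. Let $\Gamma$ be the intersection of $n-1$ general divisors in $|B|$, so that $\Gamma=X$ if $n=1$. It is a smooth connected curve on which $Q\not\equiv0$ and on which $s,t$ have no common zero. Let $h=[s,t]:\Gamma\to\p_1$, and split the vector bundle $h_*(E|_\Gamma)$ as $\bigoplus\co(a_i)$. The projection formula gives isomorphisms
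\[
H^0(\Gamma,E+jB)\cong\bigoplus_iH^0(\p_1,\co(a_i+j)),
\]
under which multiplication by $s,t$ becomes multiplication by $y_0,y_1$. Project the components of $Q$ and $QP$ to a summand in which those of $Q$ do not all vanish. This gives a denominator of some degree $a=a_i$ for $P_\kappa$ on $\p_1$. Since $H^0(\Gamma,E-aB)\ne0$, we have $E\cdot B^{n-1}\ge aB^n$.

The rest is the classical one-variable argument \cite{m,cu}. Keeping only the diagonal coefficients, we get a non-zero polynomial of degree at most $a+2$ that has non-negative coefficients and is divisible by $x^2-2x\cos\theta+1$. It vanishes at $e^{i\theta}$, so the numbers $1,e^{i\theta},\dots,e^{i(a+2)\theta}$ cannot lie in an open half-plane bounded by a line through $0$. Hence $(a+2)\theta\ge\pi$. The theorem follows, because $\theta\le2\tan(\theta/2)=2/\sqrt\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
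With $F=\co(d)$ and $A=\co(1)$, the line bundle in Theorem \ref{main} has degree $m((n+2)d+1)$. This gives the upper bound for $\Delta_n$.

Next let $P$ be positive, normalized so that $1/\varrho\le P\le1$ on the sphere, and put $M=6(n+1)d^2$. By \eqref{toyeung}, applied with ratio at most $2$, the function $|y|^{2M}(P+|y|^{2d})$ is a squared norm. Subtracting $|y|^{2M+2d}$ shows that $|y|^{2M}P$ has condition number at most $1+2\varrho$. Thus $\Delta_n^\sharp(d,\varrho)\le M+\Delta_n(M+d,1+2\varrho)$, which gives the second upper bound.

For the lower bounds put $\ell=\lfloor d/2\rfloor\ge d/3$. Apply Theorem \ref{sharp} with $B=\co(\ell)$. If $d$ is odd, multiply the example by $|y_0|^2$; this preserves \eqref{cond} and does not change the set of denominators. For $\kappa\ge2$ we obtain
\[
\Delta_n(d,\kappa)\ge\ell\left(\tfrac\pi2\sqrt\kappa-2\right)\ge\tfrac1{20}d\sqrt\kappa .
\]

Finally, let $T_\ell$ be the Chebyshev polynomial, let $\eta=(\varrho-1)^{-1/2}$, and consider
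\[
P=|y|^{2d}\Big(T_\ell\big(1-2|y_0|^2/|y|^2\big)^2+\eta^2\Big).
\]
The ratio of its extreme values on the sphere is $\varrho$. Given a denominator $Q$ of degree $M$, average $QP$ over the torus, and substitute $|y_0|^2=x$ and $|y_1|^2=\dots=|y_n|^2=1/n$. The result is a non-zero polynomial of degree at most $M+d$ with non-negative coefficients. It vanishes wherever $T_\ell(\frac{1-x}{1+x})=\pm i\eta$, and in particular at the distinct points
\[
x_j=\tan^2\frac{\theta_j+i\sigma}2,\qquad\theta_j=\frac{(2j-1)\pi}{2\ell},\qquad\sinh(\ell\sigma)=\eta,\qquad1\le j\le\ell .
\]
We have $\arg x_j=2\arctan(\sinh\sigma/\sin\theta_j)$ and $\sinh\sigma\le\eta/\ell$. At least $\ell/2$ of the $\theta_j$ satisfy $\sin\theta_j\ge\frac12$, so at least $\ell/2$ zeros lie in the sector $|\arg x|\le4\eta/\ell$.

Obrechkoff's theorem \cite{o,ef} states that a polynomial of degree $r$ with non-negative coefficients has at most $2\alpha r/\pi$ non-zero roots with $|\arg x|\le\alpha$. Therefore
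\[
M+d\ge\frac{\pi\ell^2}{16\eta}\ge\frac{\pi d^2\sqrt\varrho}{144\sqrt2}\ge\frac{d^2\sqrt\varrho}{65}.\qedhere
\]
\end{proof}

\begin{thebibliography}{CD2}

\bibitem[BC]{bc} Berndtsson, B., Charpentier, Ph.,
{\it A Sobolev mapping property of the Bergman kernel.}
Math. Z. 235 (2000), 1--10.

\bibitem[Bh]{bh} Bhatia, R.,
{\it Matrix Analysis.} Springer, 1997.

\bibitem[C]{c} Catlin, D.,
{\it Subelliptic estimates for the $\dbar$-Neumann problem on pseudoconvex domains.}
Ann. of Math. 126 (1987), 131--191.

\bibitem[CD1]{cd1} Catlin, D., D'Angelo, J.,
{\it A stabilization theorem for Hermitian forms and applications to holomorphic mappings.}
Math. Res. Lett. 3 (1996), 149--166.

\bibitem[CD2]{cd2} Catlin, D., D'Angelo, J.,
{\it An isometric imbedding theorem for holomorphic bundles.}
Math. Res. Lett. 6 (1999), 43--60.

\bibitem[Cu]{cu} Curtiss, D. R.,
{\it Recent extensions of Descartes' rule of signs.}
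Ann. of Math. 19 (1918), 251--278.

\bibitem[D]{d} D'Angelo, J.,
{\it Hermitian analogues of Hilbert's 17-th problem.}
Adv. Math. 226 (2011), 4607--4637.

\bibitem[De]{de} Demailly, J.-P.,
{\it Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete.}
Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.

\bibitem[DZ]{dz} Drouot, A., Zworski, M.,
{\it A quantitative version of the Catlin--D'Angelo--Quillen theorem.}
arXiv:1205.3248.

\bibitem[EF]{ef} Eremenko, A., Fryntov, A.,
{\it Remarks on the Obrechkoff inequality.} arXiv:1409.4849.

\bibitem[FP]{fp} Fefferman, C., Phong, D. H.,
{\it On positivity of pseudo-differential operators.}
Proc. Nat. Acad. Sci. U.S.A. 75 (1978), 4673--4674.

\bibitem[H]{h} Hironaka, H.,
{\it Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II.}
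Ann. of Math. 79 (1964), 109--203, 205--326.

\bibitem[M]{m} Meissner, E.,
{\it \"Uber positive Darstellungen von Polynomen.}
Math. Ann. 70 (1911), 223--235.

\bibitem[O]{o} Obrechkoff, N.,
{\it Sur un probl\`eme de Laguerre.}
C. R. Acad. Sci. Paris 177 (1923), 102--104.

\bibitem[PR]{pr} Powers, V., Reznick, B.,
{\it A new bound for P\'olya's theorem with applications to polynomials positive on polyhedra.}
J. Pure Appl. Algebra 164 (2001), 221--229.

\bibitem[Q]{q} Quillen, D.,
{\it On the representation of Hermitian forms as sums of squares.}
Invent. Math. 5 (1968), 237--242.

\bibitem[S]{s} Skoda, H.,
{\it Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids.}
Ann. Sci. \'Ecole Norm. Sup. 5 (1972), 545--579.

\bibitem[TB]{tb} Taveira Blomenhofer, A., Gribling, S., Henrion, D., Korda, M., Kumar, P., Magron, V., Slot, L., Vargas, L. F., Vera, J.,
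{\it Optimal degree bounds for sum-of-squares representations.}
arXiv:2610.24638.

\bibitem[TY]{ty} To, W.-K., Yeung, S.-K.,
{\it Effective isometric embeddings for certain Hermitian holomorphic line bundles.}
J. London Math. Soc. 73 (2006), 607--624.

\bibitem[V1]{v1} Varolin, D.,
{\it Geometry of Hermitian algebraic functions. Quotients of squared norms.}
Amer. J. Math. 130 (2008), 291--315.

\bibitem[V2]{v2} Varolin, D.,
{\it Division theorems and twisted complexes.}
Math. Z. 259 (2008), 1--20.

\end{thebibliography}
\end{document}
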